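\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf STEP #1.}\ }
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\newcommand{\Nb}{\overline N}
\newcommand{\Pb}{\overline\Pi}
\newcommand{\Vb}{\overline V}
\newcommand{\Nh}{\widehat N}
\newcommand{\im}{\operatorname{im}}

\title{\bf Optimal Estimates for Almost Invariant Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Averaging over a compact group turns approximate symmetry into exact symmetry, provided that the objects in question can be averaged. For nearby points of a riemannian manifold, this is done by the center of mass of Grove and Karcher \cite{GK}. Weinstein \cite{We} constructed a center of mass for submanifolds. He assumed that they satisfy certain geometric bounds, which he called gentleness, and that their mutual $C^1$ distances are less than $\eps<1/20000$. His average is then within $136\sqrt\eps$ of each of them, so an almost invariant submanifold is near an invariant one. Karcher and Zambon \cite[\S2]{Za} lowered the bound to $2500\eps$, for the same range of $\eps$, and this is the best earlier result known to us.

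In this paper we show that the same average is within
\[
\eps+15\eps^2
\]
of each submanifold, for all $\eps\le1/50$. One would like to have the bound $\eps$, but that is false: there are group actions for which every invariant submanifold is at distance at least $\eps+c\eps^2$, where $c>0$ is an absolute constant. Thus both the leading coefficient and the order of the second term are optimal.

Our proof works in Hilbert manifolds and needs no bound on the injectivity radius of the ambient space. Both extensions were proposed in \cite[Remark 2.1 and \S6.2]{We}. In Weinstein's range of distances, we can also drop the hypothesis on tangent spaces and assume only closeness in the Hausdorff metric.

We then take up the question, raised in \cite[\S6.1]{We}, of whether the average again has bounded geometry. Weinstein's average need not, even for curves in $\R^3$. We construct another average which does, once $\eps$ is small in terms of $\dim M$. We also show that, with any construction, this dependence on the dimension is unavoidable.

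The construction in the main theorem is Weinstein's, and the use of Jacobi fields to estimate the hessian of the squared distance follows Karcher and Zambon. The gain has two sources. We compare the normal bundles of two submanifolds by a differential inequality along a single geodesic, which loses nothing to first order. We also use the fact that the averaged gradient field has size $\eps^2$, rather than $\eps$, along the average.

Section 2 contains the definitions and statements, and Section 3 the estimates in tubular neighborhoods. The main theorem is proved in Section 4. The second average is constructed in Section 5, and the examples in Section 6. Section 7 lists what remains open. An Appendix contains a lemma on projections.

We write $|\cdot|$ for lengths and $\|\cdot\|$ for operator norms. If $\Pi$ is an orthogonal projection, then $\Pi^\perp=1-\Pi$.

\section{Mild pairs and distance between submanifolds}

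Throughout, $M$ is a smooth riemannian manifold modeled on a separable Hilbert space of finite or infinite dimension. It need not be complete. The submanifolds to be averaged are smooth and complete in their induced metrics (for example, compact). Their dimension and codimension are arbitrary.

\subsection{Bounded geometry and $C^1$ distance}

Let $\nu^rN$ be the bundle of normal vectors to $N$ of length less than $r$. We call the pair $(M,N)$ {\bf mild} if the exponential map takes $\nu^1N$ diffeomorphically onto an open set, the {\bf tube} of $N$, on which the sectional curvatures satisfy $|K|\le1$.

Following \cite{We}, the pair has {\bf geometry bounded by} $c$ if the normal injectivity radius of $N$ exceeds $1/c$ and, within distance $1/c$ of $N$, we have $|K|\le c^2$ and $M$ has injectivity radius at least $1/c$. It is {\bf gentle} if this holds with $c=1$. Gentle pairs are mild.

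At a point $x=\exp v$ of the tube, with $v\in\nu_pN$, let $\tau$ be parallel translation from $p$ to $x$ along the normal geodesic. We put
\[
\rho(x)=|v|,\qquad V=\operatorname{grad}\tfrac12\rho^2=\tau v,\qquad H=\nabla V,
\]
and we let $\Pi(x)$ be the orthogonal projection onto $\tau(\nu_pN)$. Note that $\Pi V=V$. The corresponding objects for $N'$ or $N_g$ carry a prime or a subscript. The second fundamental form of $N$ is denoted by $B$.

The distance between closed subspaces with orthogonal projections $P$ and $P'$ is $\arcsin\|P-P'\|$. In finite dimensions this is the largest canonical angle, as in \cite{We}. Suppose that $N'$ is the image under $\exp$ of a $C^1$ section of $\nu N$ and lies in the tubular neighborhood of $N$. Then $d_0(N,N')$ is the supremum of $\rho$ on $N'$. The {\bf $C^1$ distance} $d(N,N')$ is the larger of $d_0(N,N')$ and the supremum, over $x\in N'$, of the distance between $T_xN'$ and $\ker\Pi(x)$. An upper bound on $d(N,N')$ always includes the assertion that $N'$ is such an image.

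\subsection{Statement of results}

Groups are assumed to act continuously, by smooth isometries.

\begin{thm}\label{thm-main}
Let a compact group $G$ act on $M$, and let $(M,N)$ be mild. If $d(N,gN)\le\eps\le\frac1{50}$ for all $g\in G$, then there is a smooth $G$-invariant submanifold $\Nb$ with $d(N,\Nb)\le\eps+15\eps^2$.
\end{thm}

This is a consequence of an averaging theorem. A family $\{N_g\}$, indexed by a probability space $G$, is {\bf measurable} if $\rho_g(x)$ and $\Pi_g(x)$ are weakly measurable in $g$ for each $x$ common to the tubes.

\begin{thm}\label{thm-center}
Let $\{N_g\}$ be a measurable family such that all the pairs $(M,N_g)$ are mild. Suppose that $d(N_g,N_h)\le\eps\le\frac1{50}$ and $d_0(N_g,N_h)\le\delta$ for all $g,h$. Then there is a center of mass $\Nb$, a $C^1$ submanifold, such that for all $g$
\[
d(N_g,\Nb)\le\eps+15\eps^2,\qquad d_0(N_g,\Nb)\le(1+7\eps)\delta .
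\]
Its construction commutes with isometries of $M$ and is unaffected by measure preserving automorphisms of $G$. Under the hypotheses of \cite{We}, it is the submanifold constructed there.
\end{thm}

\begin{cor}\label{cor-haus}
Let $\{N_g\}$ be a measurable family of submanifolds forming mild pairs, with mutual Hausdorff distances at most $\delta\le\frac1{20000}$. Then $\Nb$ is defined, $d(N_g,\Nb)\le4\sqrt\delta$, and $d_0(N_g,\Nb)\le(1+18\sqrt\delta)\delta$.
\end{cor}

No other construction can improve the form of the bound in Theorem \ref{thm-main}.

\begin{thm}\label{thm-sharp}
There is a constant $c>0$ with the following property. For each $\eps\in(0,\frac1{50}]$ there are a gentle pair $(M,N)$, with $\dim M<\infty$ and $N$ compact, and a compact Lie group $G$ acting on $M$, such that $d(N,gN)\le\eps$ for all $g$, while $d(N,X)\ge\eps+c\eps^2$ for every invariant submanifold $X$ for which this distance is defined.
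\end{thm}

The last two theorems concern the geometry of the average.

\begin{thm}\label{thm-gentle}
For each $n$ there are $\eps_n>0$ and $C_n$ with the following property. In Theorem \ref{thm-center}, suppose that $\dim M=n$, that the $N_g$ are compact, that the pairs are gentle, and that $0<\eps\le\eps_n$. Then there is a smooth average $\Nh$, with the same equivariance, such that $(M,\Nh)$ has geometry bounded by $2$ and, for all $g$,
\[
\max\{d(N_g,\Nh),\,d(\Nh,N_g)\}\le\eps+C_n\eps^{3/2},\qquad
\|B_{\Nh}\|\le\sup_h\|B_h\|+C_n\eps^{1/2}.
\]
\end{thm}

\begin{thm}\label{thm-wrinkle}
For each $\eps\in(0,\frac1{50}]$ and each $\Lambda$, there are a gentle pair $(M,N)$, with $\dim M<\infty$ and $N$ compact, and an isometric involution $g$ with $d(N,gN)=\eps$, such that every $g$-invariant $C^2$ submanifold $X$ with $d(N,X)\le\frac1{10}$ has $\|B_X\|>\Lambda$.
\end{thm}

\section{Geometry in tubular neighborhoods}

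\subsection{Estimates for one submanifold}

We use the fact that $|K|\le1$ implies $\|R(u,w)\|\le\frac43|u||w|$ \cite[\S6.1]{BK}. This inequality is algebraic and holds in every dimension. The estimates on $H$ below are a variant of those in \cite[\S2.1]{Za}.

\begin{lemma}\label{lem-tube}
Let $(M,N)$ be mild. Then $\|B\|\le\coth1<\frac43$, and at a point with $\rho=r\le\frac1{10}$,
\begin{gather}
\|H-\Pi\|\le2r,\qquad \|\Pi(H-\Pi)\|\le\tfrac23r^2,\label{eq-H}\\
\|\nabla_w\Pi\|\le\tfrac85|\Pi^\perp w|+2r|w|.\label{eq-dPi}
\end{gather}
Moreover $\|\nabla\Pi\|\le\|B\|+Cr$, with an absolute constant $C$.
\end{lemma}

\pf By the Gauss lemma, a normal geodesic of length $L<1$ is shortest among the paths in the tube from $N$ to its endpoint. Its index form is therefore nonnegative. Evaluate this form on $\sinh(L-t)/\sinh L$ times a parallel unit field which is initially tangent to $N$. Since $K\ge-1$, and since the normal direction can be reversed, we get $\|B\|\le\coth L$. Now let $L\to1$.

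Let $x=\exp v$ with $v\in\nu_pN$ and $|v|=r$. Identify the tangent spaces along $\exp(tv)$, $0\le t\le1$, by parallel translation. A vector $w\in T_xM$ comes from a variation of $v$ in $\nu N$. Let $a\in T_pN$ be the velocity of the base point and $b\in\nu_pN$ the normal covariant derivative of $v$. The associated Jacobi field satisfies $J(1)=w$, $J'(1)=Hw$, and
\[
J(t)=a+tSa+tb+\int_0^t(t-s)J''(s)\,ds,\qquad |J''|\le r^2|J|,
\]
where $S$ is the shape operator in the direction $v$. We have $\|S\|\le\frac43r\le\frac2{15}$, so $|a+tSa+tb|\le\frac{17}{13}|a+Sa+b|$. Hence $m=\max|J|$ satisfies $m\le\frac{17}{13}(|w|+\frac m{200})+\frac m{200}$, which gives $m\le\frac43|w|$. It follows that
\begin{equation}\label{eq-ab}
|w-(a+Sa+b)|\le\tfrac23r^2|w|,\qquad
|a|\le\frac{|\Pi^\perp w|+\frac23r^2|w|}{1-\frac43r}.
\end{equation}
Furthermore
\[
Hw-\Pi w=Sa+\int_0^1J''\,ds-\Pi\int_0^1(1-s)J''\,ds .
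\]
The length of this vector is at most $\frac43r|a|+\frac32r^2m\le2r|w|$. Its image under $\Pi$ is $\Pi\int_0^1sJ''\,ds$, of length at most $\frac23r^2|w|$. This proves (\ref{eq-H}).

Under the same variation, the covariant derivative of $\tau$ is $\Omega\tau$, where $\Omega$ is, up to sign, the skew operator $\int_0^1R(v,J)\,dt$. Thus
\begin{equation}\label{eq-hol}
\|\Omega\|\le\tfrac43rm\le\tfrac{16}9r|w| .
\end{equation}
Since $\Pi(x)=\tau\Pi(p)\tau^{-1}$, we have $\nabla_w\Pi=\nabla_a\Pi+[\Omega,\Pi]$. The first term has norm at most $\|B\||a|$. The second is off-diagonal with respect to $\Pi$, so it has norm at most $\|\Omega\|$. Inserting (\ref{eq-ab}) and (\ref{eq-hol}) gives the remaining assertions. \qed

By (\ref{eq-ab}), a path of finite length in $\{\rho\le\frac1{10}\}$ lifts to a path of finite length in $\nu N$. Since $N$ is complete, the lift has a limit. Hence a path can leave this set only by crossing $\rho=\frac1{10}$. In particular, $\rho$ equals the distance to $N$ wherever either is less than $\frac1{10}$. We use these facts without further comment.

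\subsection{Comparison of two submanifolds}

Put $\phi(r)=e^{8r/5}(\eps+2\eps r+r^2)$.

\begin{lemma}\label{lem-compare}
Let $(M,N)$ be mild, with $d(N,N')\le\eps$ and $d_0(N,N')\le\delta$. At a point of the tubular neighborhood of $N'$ where $\rho'=r\le\frac1{10}-\eps$,
\[
\|\Pi-\Pi'\|\le\phi(r),\qquad |V-V'|\le\delta+r\big(2\eps+r+\phi(r)\big).
\]
\end{lemma}

\pf Let $\gamma$ be the unit speed normal geodesic from $N'$ to the point. Then $\rho(\gamma(t))\le\eps+t$. Let $f(t)=\|\Pi-\Pi'\|$ at $\gamma(t)$, so that $f(0)\le\eps$. Along $\gamma$, the projection $\Pi'$ is parallel and fixes $\dot\gamma$. Hence $|\Pi^\perp\dot\gamma|\le f$, and (\ref{eq-dPi}) gives
\[
f(t)\le\eps+\int_0^t\big(\tfrac85f(s)+2\eps+2s\big)\,ds .
\]
By Gronwall's inequality, $f\le\phi$. Next, $|V-V'|\le\delta$ at $\gamma(0)$. The derivative of $V-V'$ along $\gamma$ is $H\dot\gamma-\dot\gamma$, which has length at most $2(\eps+t)+f(t)$ by (\ref{eq-H}). Integration finishes the proof. \qed

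\subsection{Zeros along the normal slices}

The next lemma takes the place of the degree argument in \cite{We}.

\begin{lemma}\label{lem-slice}
Let $(M,N)$ be mild and $0<r\le\frac1{10}$. Let $\zeta$ be a $C^k$ vector field near $\{\rho\le r\}$, where $k\ge1$. Suppose that $|\zeta|\le\frac1{10}$ and $\|\nabla\zeta-\Pi\|\le\frac25$ on this set, and that $|\zeta|\le r/2$ on $N$. Then the zeros of $\Pi\zeta$ in $\{\rho\le r\}$ form the image $X$ of a $C^k$ section of $\nu N$. At a point $x\in X$ where $\zeta=0$, the distance between $T_xX$ and $\ker\Pi$ is
\[
\arcsin\,\sup\{|\Pi w|: w\in T_xX,\ |w|=1\}.
\]
\end{lemma}

\pf Fix $p\in N$. On the closed ball of radius $r$ in $\nu_pN$, define $F(v)=\tau^{-1}\Pi\zeta(\exp v)=\Pi(p)\tau^{-1}\zeta(\exp v)$. In the notation of the proof of Lemma \ref{lem-tube}, with $a=0$, we have $dF(b)=\Pi(p)\tau^{-1}(\nabla_w\zeta-\Omega\zeta)$. By (\ref{eq-ab}) and (\ref{eq-hol}),
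\[
|dF(b)-b|\le\big(\tfrac25+\tfrac{16}{90}r+\tfrac23r^2\big)|w|\le0.43\,|b| .
\]
So $v\mapsto v-F(v)$ is a contraction of the ball into its interior, and $F$ has exactly one zero. By the implicit function theorem, this zero is a $C^k$ function of $p$.

Where $\zeta=0$, we have $T_xX=\ker(\Pi\nabla\zeta)$. Since $\|\Pi\nabla\zeta-\Pi\|<1$, this kernel is the graph of a bounded map $L:\ker\Pi\to\im\Pi$. Both quantities in the last assertion equal $\arctan\|L\|$. \qed

\begin{lemma}\label{lem-haus}
If $(M,N)$ and $(M,N')$ are mild, and the Hausdorff distance between $N$ and $N'$ is at most $\delta\le\frac1{20000}$, then $d(N,N')\le\frac52\sqrt\delta$.
\end{lemma}

\pf We use the argument of Landau's interpolation inequality, assuming $\delta>0$. Let $c$ be a unit speed geodesic of $N'$, and put $W=\Pi\dot c$. By Lemma \ref{lem-tube}, $|\nabla_{\dot c}W|\le3$ and $|\nabla_{\dot c}V-W|\le2\delta$. Also $|V|\le\delta$ along $c$. Integrating over $[-h,h]$ gives
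\[
2h|W(0)|\le2\delta+3h^2+4\delta h .
\]
Taking $h=\sqrt{2\delta/3}$, we get $\|\Pi\,\Pi'^\perp\|\le\sqrt{6\delta}+2\delta$ on $N'$. By symmetry, $\|\Pi'\Pi^\perp\|$ has the same bound on $N$.

Along the short normal geodesics of $N$, the projection $\Pi$ is parallel and $\|\nabla\Pi'\|\le2$. Therefore
\[
\|\Pi-\Pi'\|=\max\{\|\Pi\,\Pi'^\perp\|,\|\Pi'\Pi^\perp\|\}\le\sqrt{6\delta}+4\delta\le\sin(\tfrac52\sqrt\delta)
\]
on $N'$, and likewise on $N$. It follows that Lemma \ref{lem-slice} applies to $\zeta=V'$ with $r=2\delta$. Since $\Pi$ is injective on $\im\Pi'$, the zeros of $\Pi V'$ are exactly the points of $N'$. So $N'$ is the image of a section of $\nu N$. \qed

\section{The main theorem}

We now prove Theorem \ref{thm-center}. We may assume that $\delta\le\eps$. Define
\[
\Vb=\int_GV_g\,dg,\qquad A=\int_G\Pi_g\,dg .
\]
Let $\Pb$ be the spectral projection of $A$ for the interval $(\frac12,\infty)$, and put $\xi=\Pb\,\Vb$. We define $\Nb$ as the set of zeros of $\xi$ which lie within distance $\frac1{20}$ of every $N_g$. This definition is plainly equivariant.

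In outline, the proof is as follows. We fix an arbitrary $e\in G$ and show that $\xi$ has exactly one zero on each normal slice of $N_e$. We locate this zero. Then we show that the tangent space to $\Nb$ agrees with $\ker\Pb$ up to an error of order $\eps^2$.

\step1 Consider a point with $r=\rho_e\le\frac1{20}$. There $\rho_g\le0.07$ for all $g$. Write $\phi=\phi(r)$ and $\psi=\phi/(1-\phi)$. By Lemma \ref{lem-compare} and Lemma \ref{lem-proj},
\begin{equation}\label{eq-phipsi}
\|A-\Pi_e\|\le\phi\le0.027,\qquad \|\Pb-\Pi_e\|\le\psi\le0.028 .
\end{equation}
The derivatives of $V_g$ and $\Pi_g$ are continuous and uniformly bounded, so $\Vb$ and $A$ are $C^1$ by dominated convergence. By (\ref{eq-dPi}), $\|\nabla A\|\le1.8$, and so $\|\nabla\Pb\|\le2$ by Lemma \ref{lem-proj}. We have
\begin{equation}\label{eq-dxi}
\nabla\xi=\Pb A+(\nabla\Pb)\Vb+\int_G\Pb(H_g-\Pi_g)\,dg .
\end{equation}
Hence $\|\nabla\xi-\Pi_e\|\le\phi+\psi+0.14+0.14<\frac25$. Also $|\xi|\le0.07$, and $|\xi|\le\eps\le\frac1{40}$ on $N_e$. Since $\Pi_e$ is injective on $\im\Pb$, the fields $\xi$ and $\Pi_e\xi$ have the same zeros. By Lemma \ref{lem-slice}, the zeros of $\xi$ in $\{\rho_e\le\frac1{20}\}$ form the image of a $C^1$ section of $\nu N_e$.

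\step2 We have $(1-\psi)r\le|\Pb V_e|\le|\xi|+|\Vb-V_e|$. Lemma \ref{lem-compare} therefore gives
\begin{equation}\label{eq-locate}
r\le|\xi|+\delta+r(2\eps+r+\phi+\psi).
\end{equation}
The last factor is at most $0.145$. So at a zero of $\xi$ we have $r\le1.2\,\delta$, and then $\rho_g\le2.2\eps<\frac1{20}$ for all $g$. Thus the image found in Step 1 is exactly $\Nb$.

Since $e$ was arbitrary, $\rho_g\le1.2\eps$ on $\Nb$ for every $g$. This also identifies $\Nb$ with the submanifold of \cite{We}, which is the zero set of the same field within distance $100\eps$ of the $N_g$.

For $r\le1.2\eps$ we have
\[
\phi\le(1+2\eps)(\eps+3.84\eps^2)\le\eps+6\eps^2\le1.12\eps,\qquad
\psi\le\eps+7.3\eps^2\le1.15\eps .
\]
Substituting these bounds in (\ref{eq-locate}) gives $r\le(1+7\eps)\delta$ on $\Nb$.

\step3 At a point of $\Nb$ we now have $\|\Pb-\Pi_g\|\le1.15\eps$ and $|V_g|\le1.2\eps$ for every $g$. Since $\Pb\,\Vb=0$ and $\Pi_gV_g=V_g$,
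\[
|\Vb|=\Big|\int_G\Pb^\perp\Pi_gV_g\,dg\Big|\le1.38\eps^2 .
\]
By (\ref{eq-H}),
\[
\|\Pb(H_g-\Pi_g)\|\le\tfrac23(1.2\eps)^2+(1.15\eps)(2.4\eps)=3.72\eps^2 .
\]
So (\ref{eq-dxi}) gives $\|\nabla\xi-\Pb A\|\le6.48\eps^2$.

Let $w$ be a unit tangent vector to $\Nb$, so that $\nabla_w\xi=0$. Since $|\Pb Aw|\ge(1-\phi)|\Pb w|$, we get $|\Pb w|\le6.7\eps^2$. Therefore
\[
|\Pi_ew|\le\psi+6.7\eps^2\le\eps+14\eps^2\le\sin(\eps+15\eps^2).
\]
By Lemma \ref{lem-slice} and Step 2, $d(N_e,\Nb)\le\eps+15\eps^2$. This proves Theorem \ref{thm-center}. \qed

For Theorem \ref{thm-main}, take $N_g=gN$ and Haar measure. The covariant derivatives of $V$ and $\Pi$ of each order are bounded near the compact orbit of a point $x$. Hence those of $V_g$ and $\Pi_g$ are bounded near $x$, uniformly in $g$. So $\xi$ and $\Nb$ are smooth. Corollary \ref{cor-haus} follows from Lemma \ref{lem-haus} and Theorem \ref{thm-center} with $\eps=\frac52\sqrt\delta<\frac1{50}$.

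\section{An average with bounded geometry}

In this section $M$ has finite dimension $n$.

\subsection{A criterion for the normal injectivity radius}

The following lemma is a version of the familiar lifting argument of Klingenberg.

\begin{lemma}\label{lem-lift}
Let $N$ be compact. Suppose that its normal geodesics extend to length $L$, that $K\le\lambda^2$ along them, that $0<\lambda L<\pi/2$, and that $\|B\|<\lambda\cot\lambda L$. Let $r\le L$, and let $U$ be an open set containing $\exp(\nu^rN)$. Suppose that each $x\in U$ is the endpoint of a path $c_x$ which starts on $N$, has length less than $L$, depends continuously on $x$, and is constant when $x\in N$. Then $\exp$ embeds $\nu^rN$.
\end{lemma}

\pf If $Y(L)=0$, then $\int_0^L(|Y'|^2-\lambda^2|Y|^2)\ge\lambda\cot(\lambda L)\,|Y(0)|^2$. So there are no focal points, and $\exp$ is a local diffeomorphism on $\nu^LN$. By the Gauss lemma, a lift of $c_x$ starting at the zero section stays in a compact part of $\nu^LN$. The whole path therefore lifts, and the endpoint $s(x)$ of the lift is continuous in $x$. On $\nu^rN$, both $s\circ\exp$ and the identity are lifts of $\exp$, and they agree on the zero section. Hence they are equal. \qed

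\subsection{Proof of Theorem \ref{thm-gentle}}

We shall smooth the equation $\xi=0$. A bound on $K$ does not control the second derivatives of parallel translation, so we first place $TM$ in a trivial bundle, nearly preserving the connection. This is an approximate form of the idea of Narasimhan and Ramanan \cite{NR}. We then use a riemannian convolution like that of Greene and Wu \cite{GW}. In euclidean space, zero sets of the kind we obtain have been used to fit manifolds of controlled reach to data \cite{FILN}.

Constants in $O(\cdot)$ depend only on $n$, and $\eps$ is small in terms of $n$. We work within distance $10\eps$ of some, arbitrary, $N_e$. Put
\[
\beta=\sup_g\|B_g\|,\qquad \ell=\eps^{1/2},\qquad \sigma=\eps^{3/2}.
\]
Fix a smooth function $\chi\ge0$ supported in $(-1,1)$, with $\chi(0)>0$.

\step1 Lemmas \ref{lem-tube}, \ref{lem-compare} and \ref{lem-proj} give
\[
\|\Pb-\Pi_g\|\le\eps+O(\eps^2),\qquad \|\nabla\Pb\|\le\beta+O(\eps).
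\]
As in Step 3 of Section 4, $\Pb^\perp\Vb=O(\eps^2)$ and $\Pb(H_g-\Pi_g)=O(\eps^2)$. Moreover
\[
\Pb A=\Pb A\Pb=\Pb-\int_G(\Pi_g^\perp\Pb)^*(\Pi_g^\perp\Pb)\,dg=\Pb+O(\eps^2).
\]
Thus (\ref{eq-dxi}) becomes $\nabla\xi=\Pb+(\nabla\Pb)\xi+O(\eps^2)$. The middle term is annihilated by $\Pb$, because $\Pb(\nabla\Pb)\Pb=0$.

\step2 Let $\mathcal H$ be the Hilbert space of $L^2$ vector fields on $M$. Let $\kappa(x,\cdot)$ be the function $\chi(d(x,\cdot)^2/\ell^2)$, normalized in $L^2$. Define an isometric embedding $\iota_x:T_xM\to\mathcal H$ by
\[
(\iota_xv)(y)=\kappa(x,y)\,\tau_{xy}v,
\]
where $\tau_{xy}$ is parallel translation along the shortest geodesic.

By volume comparison, $d_x\kappa$ has $L^2$ norm $O(1/\ell)$, and the normalization gives $\int\kappa\,d_x\kappa\,dy=0$. As in (\ref{eq-hol}), $\nabla_x\tau_{xy}=O(\ell)$. Hence $\nabla\iota=O(1/\ell)$ and $\iota^*\nabla\iota=O(\ell)$.

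Put $u=\iota\xi$ and $q=\iota\Pb\iota^*$. Then $q$ is an orthogonal projection in $\mathcal H$, with $qu=u$ and $dq=O(1/\ell)$. By Step 1,
\begin{equation}\label{eq-du}
du=\iota\Pb+O(\eps^2+|\xi|/\ell),\qquad q\,du=\iota\Pb+O(\eps^2+\ell|\xi|).
\end{equation}

\step3 Let $f$ be a $C^1$ function with values in a Banach space. Define a smooth function by
\[
\hat f(x)=\frac1{Z(x)}\int j(x,y)f(y)\,dy,
\]
where $j(x,y)=\chi(d(x,y)^2/\sigma^2)$ and $Z(x)=\int j(x,y)\,dy$. Fix $x$, and write $\tilde f=f\circ\exp_x$. Let $\eta(z)$ be the multiple of $\chi(|z|^2/\sigma^2)$ with integral $1$ on $T_xM$. If $\|df\|\le L$ on the ball $B(x,\sigma)$, then for unit $w\in T_xM$,
\begin{equation}\label{eq-moll}
\begin{split}
d\hat f(w)&=\int\eta\,\partial_w\tilde f\,dz+O(L\sigma^2),\\
\nabla d\hat f(w,w)&=-\int\partial_w\eta\;\partial_w\tilde f\,dz+O(L\sigma).
\end{split}
\end{equation}

To see this, subtract the constant $f(x)$, so that $|f|\le L\sigma$. For $y=\exp_xz$, the function $d(\cdot,y)^2$ has gradient $-2z$ and hessian $2+O(\sigma^2)$ at $x$. Also $dy=(1+O(\sigma^2))\,dz$. Thus $j$ and its first derivative at $x$ equal their euclidean counterparts, and its second derivative differs from the euclidean one by $O(1)$. In particular $dZ=O(\sigma Z)$ and $\nabla dZ=O(Z)$. The quotient rule and one integration by parts in $z$ now give (\ref{eq-moll}).

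It follows that $\hat u=u+O(\sigma)$ and $\hat q=q+O(\eps)$, and that $d\hat q=O(1/\ell)$ and $\nabla d\hat q=O(1/(\ell\sigma))$. Let $Q$ be the spectral projection of $\hat q$ for $(\frac12,\infty)$. Its expression as a contour integral shows that
\[
Q=q+O(\eps),\qquad dQ=O(1/\ell),\qquad \nabla dQ=O(\eps^{-2}).
\]
Put $s=Q\hat u$. We define $\Nh$ as the set of zeros of $s$ within distance $3\eps$ of every $N_g$. For a given $\eps$, every step has been equivariant.

\step4 Since $|\xi|=O(\eps)$, we have $s=u+O(\sigma)$. By (\ref{eq-du}) and (\ref{eq-moll}), $ds=\iota\Pb+O(\ell)$. So the vector field $\zeta=\iota^*s$ satisfies $\zeta=\xi+O(\sigma)$ and $\nabla\zeta=\Pi_e+O(\ell)$. The map $\Pi_e\iota^*$ is injective on $\im Q$, so $\Pi_e\zeta$ and $s$ have the same zeros. Apply Lemma \ref{lem-slice} with $r=3\eps$. At each zero we have $\xi=O(\sigma)$, and so $\rho_e\le\eps+O(\sigma)$ by (\ref{eq-locate}). The zeros therefore lie within $3\eps$ of every $N_g$. Thus $\Nh$ is the image of a smooth section of $\nu N_e$.

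\step5 Fix $x\in\Nh$. For $y\in B(x,\sigma)$ we have $\xi(y)=O(\sigma)$ and $Q(x)-q(y)=O(\eps)$. The vector $\hat u(x)=Q(x)^\perp\hat u(x)$ is a mean of the vectors $(q(y)-Q(x))u(y)$. Hence
\begin{equation}\label{eq-small}
\hat u(x)=O(\eps\sigma).
\end{equation}

For $y=\exp_xz$, put $\tilde\Pi(z)=\tau_{xy}^{-1}\Pb(y)\tau_{xy}$. We have
\[
\tilde\Pi(z)=\Pb(x)+O(\sigma),\qquad \iota_y\tau_{xy}=\iota_x+O(\eps),\qquad (d\exp_x)_z=\tau_{xy}+O(\sigma^2).
\]
Now use (\ref{eq-du}), and write $Q(x)=q(y)+O(\eps)$. For unit $w\in T_xM$ we obtain
\begin{equation}\label{eq-key}
\begin{split}
\partial_w\tilde u(z)&=\iota_x\tilde\Pi(z)w+O(\eps),\\
Q(x)\,\partial_w\tilde u(z)&=\iota_x\tilde\Pi(z)w+O(\eps|\Pb w|+\eps^2).
\end{split}
\end{equation}
By (\ref{eq-moll}), (\ref{eq-small}) and (\ref{eq-key}),
\begin{equation}\label{eq-ds}
ds(w)=\iota_x\Pb w+O(\sigma+\eps|\Pb w|).
\end{equation}
If $w$ is tangent to $\Nh$, then $ds(w)=0$, so $\Pb w=O(\sigma)$ and $|\Pi_ew|\le\eps+O(\sigma)$. Together with Step 4, this gives $d(N_e,\Nh)\le\eps+O(\sigma)$.

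For such a unit tangent vector $w$, consider
\[
\nabla ds(w,w)=\nabla dQ(w,w)\,\hat u+2\,dQ(w)\,d\hat u(w)+Q\,\nabla d\hat u(w,w).
\]
The first term is $O(\eps^{-2}\eps\sigma)=O(\ell)$. The second is $O(\eps/\ell)=O(\ell)$, since $d\hat u(w)=O(\eps)$ by (\ref{eq-key}). By (\ref{eq-moll}) and (\ref{eq-key}), the third is
\[
-\iota_x\int\partial_w\eta\;\tilde\Pi w\,dz+O(\eps^2/\sigma+\sigma)=\iota_x\int\eta\,(\partial_w\tilde\Pi)w\,dz+O(\ell).
\]
Here $\|\partial_w\tilde\Pi\|\le\|\nabla\Pb\|+O(\sigma)\le\beta+O(\eps)$. Therefore $|\nabla ds(w,w)|\le\beta+O(\ell)$.

Differentiating $s=0$ twice along a geodesic of $\Nh$ shows that the vector $ds(B_{\Nh}(w,w))$ has the same length as $\nabla ds(w,w)$. By (\ref{eq-ds}), $ds$ multiplies the lengths of normal vectors by $1+O(\eps)$. Hence $\|B_{\Nh}\|\le\beta+O(\ell)<\frac43$.

\step6 Apply Lemma \ref{lem-lift} to $\Nh$, with $\lambda=1$, $L=0.6$, $r=0.53$ and $U=\{\rho_e<0.55\}$. For $x=\exp v$ with $v\in\nu_pN_e$, let $c_x$ be the image of the segment in $\nu_pN_e$ which runs from the vector representing $\Nh$ to $v$. By Rauch's theorem, its length is at most $\sinh0.55+O(\eps)<0.6$. So $\Nh$ has normal injectivity radius greater than $\frac12$. The other two conditions for geometry bounded by $2$ are inherited from $N_e$.

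Finally, Lemma \ref{lem-compare} shows that, within $4\eps$ of $\Nh$, the projections associated to $N_e$ and $\Nh$ differ by at most $\eps+O(\sigma)$. After all lengths are doubled, $(M,\Nh)$ is mild. Lemma \ref{lem-slice}, applied to this pair with $\zeta=V_e$, shows that $N_e$ is the image of a section of $\nu\Nh$. Each point of $N_e$ is within $\eps+O(\sigma)$ of $\Nh$, so $d(\Nh,N_e)\le\eps+O(\sigma)$. \qed

\section{Examples}

Let $\T=\R/4\pi\mathbb Z$. The following test for gentleness does not involve the dimension.

\begin{lemma}\label{lem-test}
Let $N$ be a compact submanifold of a complete flat manifold $M$, and suppose that the injectivity radius of $M$ and the normal injectivity radius of $N$ are at least $3$. Give $M$ a new metric, changing lengths by a factor between $\frac12$ and $2$, for which $|K|\le\frac1{100}$ and $\|B\|\le\frac1{10}$. Then $(M,N)$ is gentle in the new metric.
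\end{lemma}

\pf Apply Lemma \ref{lem-lift} to $N$, and to each point of $M$, with $\lambda=\frac1{10}$, $L=7$ and $r=1.1$. Take for $U$ the flat tube of radius $3$, and for $c_x$ the flat normal segments. \qed

\subsection{Proof of Theorem \ref{thm-sharp}}

Define $t$ by $\arctan2t=\eps$. Let $M=\T^k\times\mathbb C^k$, with coordinates $x_j$ and $z_j=p_j+iq_j$, and with the metric
\[
|dz|^2+\sum_j(dx_j+\alpha_j)^2,\qquad \alpha_j=\mu(z)\,(p_j\,dq_j-q_j\,dp_j),
\]
where
\[
\mu(z)=\kappa t\;\chi_0\Big(t^{-4}\sum_j|z_j|^4\Big)\,\chi_1\big(t^{-2}|z|^2\big).
\]
Here $\chi_0\ge0$ is a fixed nonzero smooth function supported in $(\frac1{100},\frac1{10})$. The fixed cutoff $\chi_1$ equals $1$ on $[0,16]$ and vanishes on $[25,\infty)$. The constant $\kappa>0$ will be small.

The torus $\T^k$ acts by $\theta\cdot(x,z)=(x+\theta,(e^{2i\theta_j}z_j)_j)$. Let $G$ be generated by this action, the permutations of the indices, and the reflection $(x,z)\mapsto(-x,\bar z)$. All of these are isometries. For $v\in\mathbb C^k$, let $N_v$ be the $\T^k$-orbit of $(0,v)$. Put $N=N_{te_1}$. Its translates under $G$ are the orbits $N_{te_j}$.

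{\em Gentleness.} The $\R^k$-valued form $\alpha=(\alpha_j)$ has coefficients $\kappa t^2a(z/t)$, where $a$ is supported in $|z|\le5$. On this ball the functions $|z|^2$ and $\sum|z_j|^4$, and the bilinear map $(z,w)\mapsto(\operatorname{Im}\bar z_jw_j)_j$, have derivatives bounded independently of $k$. So $a$ and its first two derivatives have operator norms bounded independently of $k$. The metric therefore differs from the product metric by $O(\kappa)$ in $C^2$, and $K=O(\kappa)$, uniformly in $k$ and $t$.

Near $N$ we have $\mu=0$, so $N$ is the product of a helix and a flat torus, and $\|B\|\le4t<\frac1{10}$. The change of coordinates $z_1\mapsto z_1-te^{2ix_1}$ distorts the product metric by a factor at most $1+2t$ and takes $N$ to $\T^k\times\{0\}$. By Lemma \ref{lem-test}, we can fix an absolute constant $\kappa$ such that $(M,N)$ is gentle.

{\em Distances between orbits.} The set $\Sigma=\{x=0,\ q=0\}$ is a component of the fixed set of the reflection. It is a totally geodesic euclidean $\R^k$, orthogonal to the $\T^k$-orbits. Its normal bundle has the orthonormal frame
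\[
E_j=\partial_{x_j},\qquad F_j=\partial_{q_j}-\mu p_j\partial_{x_j}.
\]
Since $E_j$ is a Killing field dual to $dx_j+\alpha_j$, the vector $\nabla_YE_j$ is dual to $\frac12d\alpha_j(Y,\cdot)$. Since $z$ is a riemannian submersion onto flat $\mathbb C^k$, we have $\langle\nabla_YF_i,F_j\rangle=0$ for $Y$ tangent to $\Sigma$. Thus, along $\Sigma$,
\[
\nabla E_j=\omega_jF_j,\qquad \nabla F_j=-\omega_jE_j,\qquad \omega_j=\mu\,dp_j+\tfrac12p_j\,d\mu .
\]

Let $v\in\R^k$ satisfy $\mu(v)=0$ and $|v-te_1|<1$. The tangent space to $N_v$ at $(0,v)$ is spanned by the vectors $E_j+2v_jF_j$. The segment from $v$ to $te_1$ in $\Sigma$ is a geodesic normal to both orbits. Parallel translation along it rotates the $(E_j,F_j)$ plane through the angle $-\int\omega_j$. As $\mu$ vanishes at both ends, $\int\omega_j=\frac12\int\mu\,dp_j$. By $\T^k$-invariance, $d(N,N_v)$ is the largest of $|v-te_1|$ and the numbers
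\begin{equation}\label{eq-angle}
\Big|\arctan(2t\delta_{1j})-\arctan2v_j+\tfrac12\int_v^{te_1}\mu\,dp_j\Big|,\qquad j=1,\dots,k,
\end{equation}
provided that these are at most $\pi/2$.

On the segment from $te_j$ to $te_1$ we have $\sum p_i^4\ge t^4/8$, so $\mu=0$. Hence $d(N,N_{te_j})=\max\{\sqrt2\,t,\arctan2t\}=\eps$ for $j\ne1$.

{\em Invariant submanifolds.} Let $X$ be invariant. Since $\eps\le2t$, we may assume that $d(N,X)\le3t$. Then $X$ is connected and $k$-dimensional, so it is a single orbit $N_v$. Invariance under the rest of $G$ forces $v=(s,\dots,s)$ with $s$ real. The function $|z|$ is $1$-Lipschitz, so $|v|\le4t$ and $|s|\le4t/\sqrt k$.

On the segment from $v$ to $te_1$ we therefore have $\chi_1=1$ and $\sum_{i>1}p_i^4\le256\,t^4/k$. In particular $\mu(v)=0$ for large $k$. As $k\to\infty$, the number (\ref{eq-angle}) for $j=1$ tends, uniformly in $s$, to
\[
\eps+\tfrac12\kappa It^2,\qquad\text{where } I=\int_0^1\chi_0(\lambda^4)\,d\lambda>0 .
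\]
Since $t\ge\eps/2$, the theorem follows with $c=\min\{1,\kappa I/16\}$ and $k$ large. \qed

\subsection{Proof of Theorem \ref{thm-wrinkle}}

The example exploits the difficulty of smoothing vector-valued Lipschitz maps in high dimension, a theme of Banach space theory; compare \cite{Ts}. Let $m$ be a positive integer and $k=m^4$. Give $M=\R\times\T^k\times\T^k$, with coordinates $(y,x,x')$, the metric
\[
dy^2+\sum_j\big(w_j^2\,dx_j^2+dx_j'^2\big),\qquad w_j=1+\tfrac1{200}(1-\cos y)\cos mx_j .
\]
Use the orthonormal frame $\partial_y$, $e_j=w_j^{-1}\partial_{x_j}$, $e_j'=\partial_{x_j'}$. The only nonzero connection forms are those linking $e_j$ to $\partial_y$, namely $\pm(\partial_yw_j)\,dx_j$. So the frame is parallel along the $y$-lines, and it turns at a rate at most $\frac1{100}$ along any unit speed curve. The curvature operator is diagonal in this frame. Its eigenvalues are $0$ and the numbers $-\partial_y^2w_j/w_j$ and $-(\partial_yw_i)(\partial_yw_j)/(w_iw_j)$. Hence $|K|\le\frac1{100}$ for every $m$.

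Put $t=\eps/2$, $\eta=\frac1{200}(1-\cos t)$, and
\[
h_j(x)=x_j+\frac\eta m\sin mx_j,\qquad N=\{y=t,\ x'=h(x)\}.
\]
The slice $y=t$ is flat, with flat coordinates $(h,x')$, and $N$ is its diagonal. Therefore $\|B\|\le\max|\partial_yw_j/w_j|\le\frac1{100}$. Comparing with the flat metric $dy^2+|dh|^2+|dx'|^2$, Lemma \ref{lem-test} shows that $(M,N)$ is gentle.

Let $g$ be the reflection $y\mapsto-y$. The $y$-lines are geodesics normal to both $N$ and $gN$. The tangent spaces of both submanifolds are spanned by the vectors $e_j+e_j'$. So $d(N,gN)=2t=\eps$.

Now let $X$ be invariant, with $d(N,X)\le\frac1{10}$. Every tangent vector to $X$ makes an angle at most $\pi/4+0.11<\pi/3$ with the span of the $e_j$. So the projection $X\to\T^k$ given by $x$ is a covering. It is homotopic, along normal geodesics, to a diffeomorphism, and hence is itself one. Thus $X$ is a graph over the $x$-torus, and invariance forces $y=0$ on $X$.

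The slice $y=0$ is totally geodesic and has the standard flat metric. In it, $X$ is a graph $x'=u(x)$ with $\|du\|\le\sqrt3$. Consequently $|\partial_j^2u|\le8\|B_X\|$ for each $j$.

The map $x'-h(x)$ is $2$-Lipschitz on $M$ and vanishes on $N$. So $f=u-h$ may be regarded as a map $\T^k\to\R^k$ with $|f|\le\frac15$. Some component $f_j$ then has root mean square at most $1/(5\sqrt k)$. Multiply the identity
\[
\partial_j^2u_j=\partial_j^2f_j-\eta m\sin mx_j
\]
by $\sin mx_j$, average over $\T^k$, and integrate by parts twice. The result is
\[
8\|B_X\|\ge\frac{\eta m}2-\frac{m^2}{5\sqrt k}=\frac{\eta m}2-\frac15 .
\]
Since $\eta>0$ depends only on $\eps$, we obtain $\|B_X\|>\Lambda$ by taking $m$ large. \qed

\subsection{Curves in euclidean space}

The smoothing in Section 5 is needed even in $\R^3$. Let $c(s)$ be a closed unit speed plane curve with curvature $\kappa$, which is $C^2$ close to a circle of radius $3$. Let $z(s)$ be a nonconstant periodic function which is $C^2$ small. Give equal weights to the two gentle curves $N_\pm=(c,\pm z)$.

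Put $\lambda=zz'$ and $x(s)=(c+\lambda c',0)$. The vector from $(c,\pm z)$ to $x(s)$ is orthogonal to $(c',\pm z')$, so it equals $V_\pm$. Hence $\Vb=(\lambda c',0)$ at $x(s)$. By symmetry, $\ker\Pb$ is spanned by $(c',0)$ there. So $x(s)$ parametrizes $\Nb$.

The curvature of this curve is $(1+\lambda')\lambda\kappa'/|x'|^3$, plus terms involving only $\kappa$, $\lambda$ and the derivatives of $\lambda$. Keeping $z$ fixed, we can make $\kappa'$ arbitrarily large at a point where $\lambda\ne0$ by a $C^2$ small change of $c$. So the curvature of $\Nb$ has no bound.

\section{Final remarks}

\subsection{The constants}

Theorems \ref{thm-main} and \ref{thm-sharp} determine the best dimension-free bound to be $\eps+O(\eps^2)$, with a second term that cannot be omitted. They do not determine the best coefficient of $\eps^2$, and we make no claim that $\frac1{50}$ is the largest possible threshold. The dimension in Theorem \ref{thm-sharp} grows as $\eps\to0$, so better bounds may hold in a fixed dimension.

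\subsection{Bounded geometry}

We do not know whether $\eps^{3/2}$ can be replaced by $\eps^2$ in Theorem \ref{thm-gentle} while keeping the asymptotic bound on $B_{\Nh}$. The example for Theorem \ref{thm-wrinkle} uses an ambient curvature which is bounded but oscillates rapidly. Whether there is an average with dimension-free curvature bounds when $M$ is a flat Hilbert space is left open.

\appendix
\section{Appendix: Almost projections}

The passage from an averaged projection to a true one by spectral calculus is used in \cite{HK} and \cite{We}. We need the following estimates, which are special cases of the $\sin\theta$ theorem of Davis and Kahan \cite{DK} and its proof.

\begin{lemma}\label{lem-proj}
Let $\Pi$ be an orthogonal projection in a Hilbert space, and let $A$ be self-adjoint with $\|A-\Pi\|\le\phi<\frac12$. Let $\Pb$ be the spectral projection of $A$ for $(\frac12,\infty)$. Then $\Pb$ depends analytically on $A$, and $|Av|\ge(1-\phi)|v|$ for $v\in\im\Pb$. Moreover
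\[
\|\Pb-\Pi\|\le\frac\phi{1-\phi},\qquad \|\Pb'\|\le\frac{\|A'\|}{1-2\phi},
\]
where the prime denotes the derivative along any differentiable family.
\end{lemma}

\pf The spectrum of $A$ lies within $\phi$ of $\{0,1\}$. So $\Pb$ is a contour integral of the resolvent, and it is analytic in $A$. Also $A$ is bounded below by $1-\phi$ on $\im\Pb$, and $1-A$ is bounded below by $1-\phi$ on $\ker\Pb$. The identities
\[
A\,\Pb\,\Pi^\perp=\Pb(A-\Pi)\Pi^\perp,\qquad (1-A)\,\Pb^\perp\Pi=\Pb^\perp(\Pi-A)\Pi
\]
then bound both $\|\Pb\,\Pi^\perp\|$ and $\|\Pb^\perp\Pi\|$ by $\phi/(1-\phi)$. The larger of these two norms is $\|\Pb-\Pi\|$.

The derivative $\Pb'$ is symmetric and off-diagonal, so it has the same norm as $Y=\Pb\,\Pb'\,\Pb^\perp$. Differentiating $A\Pb=\Pb A$ gives $AY-YA=\Pb A'\Pb^\perp$. Since $\|AY\|\ge(1-\phi)\|Y\|$ and $\|YA\|\le\phi\|Y\|$, the last estimate follows. \qed

\end{document}
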